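# Necessary and sufficient conditions for posterior consistency in conditional moment restricted models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior built from the limited information likelihood of a nonparametric conditional moment restriction. We give a necessary and sufficient condition on a sequence of priors for this posterior to concentrate on the identified region in every regular model. Nothing is assumed about identification, the degree of ill-posedness or compactness of the parameter space. One explicit sieve prior meets the condition at every Hölder function, of any positive order. We then turn to nonparametric instrumental regression. A nonshrinking normal prior, in an arbitrary basis, is consistent under partial identification once the likelihood is tempered by the number of moments. Without such tempering, no fixed prior is consistent for all designs. With it, some fixed prior is consistent on a Sobolev or Hölder space if and only if the smoothness exceeds half the dimension.

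## 1. Introduction

Let $\rho$ be a known real residual function, and let an infinite-dimensional parameter $g_0$ satisfy
$$E(\rho(Z,g_0)\mid W)=0. \tag{1.1}$$
The data $\mathcal D_n$ are $n$ independent copies of $(Z,W)$, with $W\in[0,1]^d$. In both examples below, $Z=(Y,X)$ and $X\in[0,1]^{d_x}$.

**Example 1.1** (Nonparametric IV regression, NPIV). Here $\rho(Z,g)=Y-g(X)$.

**Example 1.2** (Nonparametric quantile IV regression). Here $\rho(Z,g)=1\{Y\le g(X)\}-p$, for a known $p\in(0,1)$.

Put $G(g)=E\{[E(\rho(Z,g)\mid W)]^2\}$, and let $\Theta_I=\{g:G(g)=0\}$ be the identified region. This region may contain more than one point. Moreover, $G$ may be arbitrarily small far from it, which makes the problem ill-posed.

Liao and Jiang (2011), called LJ below, proved that a quasi-posterior with a sieve prior concentrates near $\Theta_I$. Their Theorems 3.3 and 3.4 require the sampling and approximation errors to be negligible against the infimum of $G$ over sieve elements away from $\Theta_I$. The sieve dimension must therefore be matched to an unknown degree of ill-posedness. For NPIV they verify this under a link condition, their Assumption 4.5. Under partial identification, that condition ties the basis to the eigenfunctions of an unknown operator. Their nonshrinking normal prior is treated only under point identification.

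Kato (2013) and Wang, Zhou, Ren and Zhu (2021) obtained optimal rates for identified NPIV models, under conditions on the ill-posedness. The strongest consistency theorems that we know are those of Kankanala (2023, 2025), which allow nonlinear residuals and partial identification. With $K_n$ moments, his prior is a Gaussian process of regularity $\alpha$ divided by $\sqrt{K_n}$, up to a logarithmic factor. Some solution must have smoothness $\alpha+d_x/2$, and $n^{d_x/(2\alpha+2d_x)}\lesssim K_n=o(n/\log n)$. These are sufficient conditions for one family of priors.

This paper determines which priors are consistent whatever the ill-posedness.

1. Theorem 2.1 gives a necessary and sufficient condition, for arbitrary priors and any $K_n\to\infty$ with $K_n=o(n)$.
2. Section 3 gives one prior that works at every positive smoothness, and finds exactly which classes admit a prior. It also shows that Kankanala's smoothness requirement and lower bound on $K_n$ cannot be weakened for his scaling, in our class of models.
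3. Section 4 settles when a prior that does not depend on $n$ can be used in NPIV. This is possible on a space of smoothness $\nu$ if and only if $\nu>d_x/2$ and the likelihood is raised to a power of order at most $1/K_n$.

Several ingredients are borrowed. Comparing prior tails with prior mass near the truth goes back to Barron (1988) and Ghosal, Ghosh and van der Vaart (2000). Regularization through compactness is used by Chen and Pouzo (2012), and through rescaled priors by Monard, Nickl and Paternain (2021) and Kankanala. Our counterexamples draw on the many-moments bias (Bekker, 1994; Han and Phillips, 2006), on oscillating designs as in Canay, Santos and Shaikh (2013), and on an iteration in the spirit of Freedman (1965). The role of trace class operators is suggested by Sazonov (1958).

Section 5 concludes, and the appendices contain the remaining proofs. We write $P_n$ for the empirical mean and $B(g,\varepsilon)$ for an open ball.

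## 2. General posterior consistency theorem

### 2.1. Limited information likelihood

The parameter space $\mathcal H$ is a closed subset of a separable Banach space with norm $\|\cdot\|$, and $\rho$ is jointly measurable. Divide $[0,1]^d$ into $K_n=k_n^d$ equal cells $I_j$, and let $N_j$ count the $W_i$ in $I_j$. Define
$$S_j(g)=N_j^{-1/2}\sum_{W_i\in I_j}\rho(Z_i,g),\qquad \bar G(g)=\frac1n\sum_jS_j(g)^2,\qquad L(g)=e^{-t_n\bar G(g)/2},$$
with $S_j=0$ for empty cells. A prior $\Pi_n$ gives the posterior $\Pi_n(dg\mid\mathcal D_n)\propto L(g)\Pi_n(dg)$. The likelihood of LJ is the case $t_n=n$. Throughout, we assume
$$K_n\to\infty,\qquad K_n=o(n),\qquad t_n\to\infty,\qquad t_n\le n,$$
and we put $\tau_n=t_nK_n/n$. Thus $\tau_n\le K_n$ and $\tau_n=o(t_n)$. The posterior is *consistent* if, for every $\varepsilon>0$,
$$\Pi_n(\operatorname{dist}(g,\Theta_I)\ge\varepsilon\mid\mathcal D_n)\to^p0 .$$

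Let $\sigma^2(g)=\operatorname{ess\,sup}E(\rho(Z,g)^2\mid W)$. For any $\psi$ that is constant on cells with $|\psi|\le1$,
$$\{P_n[\rho(Z,g)\psi(W)]\}^2\le\bar G(g)\le P_n\rho(Z,g)^2, \tag{2.1}$$
$$E\,t_n\bar G(g)\le t_nG(g)+\tau_n\sigma^2(g). \tag{2.2}$$
Both follow from the Cauchy–Schwarz inequality, in (2.2) after conditioning on the $W_i$.

### 2.2. Posterior consistency

A *model* is a residual function together with a distribution of $(Z,W)$. It is *regular at $g_0$* if it satisfies the next two assumptions.

**Assumption 2.1.** For some $C_0$, we have $G(g)\le C_0\|g-g_0\|^2$ and $\sigma^2(g)\le C_0$ on a neighborhood of $g_0$.

**Assumption 2.2.** The map $g\mapsto\rho(Z,g)$ is continuous into $L^1(P)$. Every $g$ has a neighborhood on which $|\rho(Z,\cdot)|$ has an integrable envelope.

Example 1.1 is regular in $C[0,1]^{d_x}$ if the error has bounded conditional variance. Example 1.2 is regular in $C[0,1]^{d_x}$ if $Y$ has a bounded conditional density given $(X,W)$. It is also regular in $L^2[0,1]^{d_x}$ if, in addition, $X$ has a bounded density.

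Define
$$z_n(C)=\int\exp\{-C(\tau_n+t_n\|g-g_0\|^2)\}\,\Pi_n(dg).$$

**Theorem 2.1** (Posterior consistency). *For any priors $\Pi_n$ and any $g_0\in\mathcal H$, the following are equivalent.*

(i) *The posterior is consistent in every model that is regular at $g_0$.*

(ii) *It is consistent in every such model with $\Theta_I=\{g_0\}$ and a residual that is bounded and Lipschitz in $g$.*

(iii) *The priors satisfy both of the following conditions.*

- (a) *For every $\varepsilon>0$, $\log\Pi_n(B(g_0,\varepsilon))=o(t_n)$.*
- (b) *For all $C,\eta>0$ there is a compact set $F$ with $\Pi_n(F^c)\le\eta z_n(C)$ for all $n$.*

We then call the priors *universally consistent at $g_0$*.

**Remark 2.1.** (1) The distribution of the data does not enter (iii). Under partial identification, it suffices that (iii) holds at one element of $\Theta_I$ at which the model is regular.

(2) Since $\tau_n=o(t_n)$, condition (a) is equivalent to $\log z_n(C)=o(t_n)$, for one or for every $C$. Since each $\Pi_n$ is tight, it suffices to check (b) for large $n$.

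(3) Hence (iii) holds if some sequence $1\le a_n=o(t_n)$ has two properties. First, $-\log z_n(C)=O(a_n)$ for every $C$. Second, for every $M$ there is a compact $F$ with $\Pi_n(F^c)\le e^{-Ma_n}$ for large $n$.

## 3. Prior specification

### 3.1. Thin-tail and Gaussian priors

In this subsection $\mathcal H$ is a Banach space. Let $\mathcal E$ be a Banach space compactly embedded in $\mathcal H$, and let $\mathcal H_n\subset\mathcal E$ be a linear sieve of dimension $q_n$.

**Corollary 3.1** (Thin-tail prior). *Let $\Pi_n$ have Lebesgue density proportional to $\exp(-a_n\|g\|_{\mathcal E})$ on $\mathcal H_n$, where $1\le a_n=o(t_n)$ and $\tau_n+q_n\log t_n=O(a_n)$. Suppose that some $g_n^*\in\mathcal H_n$ satisfy*
$$\sup_n\|g_n^*\|_{\mathcal E}<\infty,\qquad t_n\|g_n^*-g_0\|^2=O(a_n).$$
*Then the priors are universally consistent at $g_0$.*

**Example 3.1.** Take $\mathcal H=C[0,1]^{d_x}$. Let $b_{jk}$ be the coefficients of $g$ in a compactly supported, boundary-corrected $C^1$ wavelet basis, and put
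$$\|g\|_{\mathcal E}=\sup_{j,k}(j+1)^22^{jd_x/2}|b_{jk}|.$$
Truncation at level $J$ has uniform error $O(\|g\|_{\mathcal E}/J)$. We may therefore take $t_n=n$, $a_n=n/\log n$, $q_n\asymp\sqrt n$ and $K_n=O(n/\log n)$. This one prior, with the likelihood of LJ, is universally consistent in the supremum norm at every Hölder function of any positive order.

Next, let $\mathbb G$ be a nonzero centered Gaussian element of $\mathcal H$. Write $\mathbb H$ for its reproducing kernel Hilbert space, and put $\varphi(x)=-\log P(\|\mathbb G\|<x)$.

**Corollary 3.2** (Scaled Gaussian prior). *Let $\Pi_n$ be the law of $\mathbb G/\sqrt{s_n}$, with $1\le s_n=o(t_n)$. It is universally consistent at $g_0$ if and only if*
$$g_0\in\mathbb H,\qquad \tau_n=O(s_n),\qquad \varphi(Ms_n/\sqrt{t_n})=O(s_n)\ \text{ for some }M.$$

Suppose that $\varphi(x)\asymp x^{-d_x/\alpha}$, $t_n=n$ and $s_n=K_n$. The conditions then become $g_0\in\mathbb H$ and $K_n\gtrsim n^{d_x/(2\alpha+2d_x)}$. These are the two restrictions of Kankanala mentioned in Section 1.

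### 3.2. The reach of universal consistency

**Corollary 3.3** (Fixed prior). *A prior $\Pi$ that does not depend on $n$, with $g_0$ in its support, is universally consistent at $g_0$ if and only if one of the following holds: its support is compact; or $\Pi(\{g_0\})>0$ and $\tau_n=O(1)$.*

**Corollary 3.4** (Attainable classes). *Some sequence of priors is universally consistent at every point of $\mathcal S\subset\mathcal H$ if and only if $\mathcal S$ is contained in a countable union of compact sets.*

## 4. Nonparametric instrumental variable regression

### 4.1. The model

By Corollary 3.3, a continuous prior with noncompact support must change with $n$ if it is to handle all residuals. The linear model allows more.

Let $\mathcal H=L^2[0,1]^{d_x}$, with a jointly measurable version of $(g,x)\mapsto g(x)$. An *NPIV model for $g_0$* is a distribution under which $X$ has a bounded density, $E(Y-g_0(X)\mid W)=0$, and $E((Y-g_0(X))^2\mid W)$ is bounded. Priors are *NPIV-consistent on $\mathcal S$* if the posterior is consistent in every NPIV model for every $g_0\in\mathcal S$.

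### 4.2. Normal prior

Let $\{\phi_i\}$ be any orthonormal basis, and let $\lambda_i>0$ with $\sum\lambda_i<\infty$. Put $\mathbb H=\{\sum b_i\phi_i:\sum b_i^2/\lambda_i<\infty\}$.

**Theorem 4.1** (Normal prior). *Let $\Pi_n$ be the law of $\sum_{i\le q_n}b_i\phi_i$ with independent $b_i\sim N(0,\lambda_i/s_n)$. Assume that $1\le s_n=o(t_n)$, and that either $q_n=\infty$ or $t_n\sup_{i>q_n}\lambda_i=O(s_n)$. Then $\Pi_n$ is NPIV-consistent on $\mathbb H$ if and only if $\tau_n=O(s_n)$.*

The choice $s_n=1$, $t_n=n/K_n$ gives consistency with a nonshrinking normal prior. It needs no identification, no link condition, and no relation between the basis and the conditional distribution of $X$.

### 4.3. Limits of nonshrinking priors

From now on, $\mathcal E$ is any Banach space continuously and densely embedded in $L^2$. Its elements may be as smooth as we please.

**Theorem 4.2** (Shrinkage is necessary). *Suppose that, along a subsequence, $\tau_n\to\infty$ and $\log\Pi_n(U)=o(\tau_n)$ for every nonempty open $U\subset L^2$. Then the posterior is inconsistent in some NPIV model for some $g_0\in\mathcal E$. In this model $X$ and $W$ are uniform, the error is bounded, and $\Theta_I$ is a line. The joint density of $(X,W)$ lies in $[1/2,3/2]$ and is Lipschitz in $w$.*

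**Remark 4.1.** The theorem covers the truncated, thin-tail and normal priors of LJ, in any basis. Let $B_n$ be their truncation level, with $B_n=2$ for the untruncated priors. For large $n$, the set $U$ contains a bounded cube of coefficients with side of order $q_n^{-1/2}$, away from the origin. Hence $-\log\Pi_n(U)=O(q_n\log(q_nB_n))$.

Their growth conditions imply $q_n^2B_n^2=o(k_n)$, so this is $o(K_n)=o(\tau_n)$. The model constructed in Appendix C satisfies their Assumptions 4.1–4.4. Thus their Assumption 4.5 cannot be removed, however slowly $q_n$ grows.

Call $\mathcal E$ *trace-dominated* if there is a nonnegative trace class operator $\Gamma$ on $L^2$ such that
$$\langle f,h\rangle^2\le\|h\|_{\mathcal E}^2\,\langle\Gamma f,f\rangle\qquad(f\in L^2,\ h\in\mathcal E). \tag{4.1}$$

**Theorem 4.3** (Fixed priors). *A prior that does not depend on $n$ and is NPIV-consistent on $\mathcal E$ exists if and only if $\tau_n=O(1)$ and $\mathcal E$ is trace-dominated. A normal prior can then be used. The Sobolev space $H^\nu$ and the Hölder space $C^\nu$ on $[0,1]^{d_x}$, with $\nu>0$, are trace-dominated if and only if $\nu>d_x/2$.*

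The negative half includes all hierarchical, heavy-tailed and random-dimension priors that do not depend on $n$. In contrast, the $n$-dependent prior of Example 3.1 works for every $\nu>0$ on the Hölder scale.

## 5. Conclusion and discussion

Conditions on ill-posedness can be replaced by conditions (a) and (b) on the prior, and no weaker conditions work for all regular models. In NPIV, fixed priors remain available, but only with tempering and only above smoothness $d_x/2$.

The necessity in Theorem 2.1 concerns the whole class of regular residuals. For a single residual, weaker conditions can suffice, as Theorem 4.1 shows. Within NPIV we have exact answers for scaled normal priors and for the existence of fixed priors, but not for every sequence of priors. We prove no rates of contraction.

## Appendix A: Proof of Theorem 2.1

We often drop the index $n$ from $t_n$, $\tau_n$ and $K_n$. Clearly (i) implies (ii).

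### A.1. (iii) implies (i)

*The denominator.* Let $V$ be a ball around $g_0$ on which Assumption 2.1 holds, and let $z_n^V$ be the integral defining $z_n(C)$, restricted to $V$. The omitted part is at most $e^{-ct}$ for some $c>0$. By (a), $z_n^V\ge z_n(C)/2$ for large $n$.

Put $\Delta(g)=\tau+t\|g-g_0\|^2$, and let $Q=e^{-C\Delta}1_V\Pi_n/z_n^V$. Jensen's inequality gives
$$\int L\,d\Pi_n\ge z_n^V\exp\int(C\Delta-t\bar G/2)\,dQ .$$
By (2.2), $E\int t\bar G\,dQ\le C_0\int\Delta\,dQ$. Markov's inequality now yields, for large $n$,
$$P\Big(\int L\,d\Pi_n\ge z_n(C)/2\Big)\ge1-\frac{C_0}{2C}. \tag{A.1}$$
On this event, the set $F$ of (b) has $\Pi_n(F^c\mid\mathcal D_n)\le2\eta$, because $L\le1$.

*The numerator.* Fix $g_1\notin\Theta_I$. There is a continuous $\psi$ with $|\psi|\le1$ and $E[\rho(Z,g_1)\psi(W)]=6c>0$. Choose a neighborhood $U$ of $g_1$ on which this moment is at least $5c$ and $|\rho|$ has an integrable envelope $\bar\rho$. Choose $M$ with $E[\bar\rho1\{\bar\rho>M\}]\le c/2$.

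Let $\psi_n$ equal, on each cell, the value of $\psi$ at its center. The event
$$\Omega_n=\{P_n[\bar\rho1\{\bar\rho>M\}]\le c,\ \ \|\psi_n-\psi\|_\infty P_n\bar\rho\le c\}$$
has probability tending to one. For each $g\in U$, Hoeffding's inequality shows that $P_n[\rho(Z,g)\psi1\{\bar\rho\le M\}]\ge3c$, except with probability $e^{-nc^2/(2M^2)}$. When this inequality and $\Omega_n$ both hold, (2.1) gives $\bar G(g)\ge c^2$. By Fubini's theorem,
$$E\Big[1_{\Omega_n}\int_UL\,d\Pi_n\Big]\le e^{-c^2t/2}+e^{-nc^2/(2M^2)} .$$
Since $t\le n$, we get $\int_UL\,d\Pi_n\le e^{-c't}$ with probability tending to one, for some $c'>0$.

Finitely many such sets $U$ cover the compact set $F\cap\{\operatorname{dist}(g,\Theta_I)\ge\varepsilon\}$. By (a), its posterior mass tends to zero in probability on the event in (A.1). As $C$ and $\eta$ are arbitrary, (i) follows.

### A.2. (ii) implies (iii)

Suppose that (a) fails, so that $\Pi_n(B(g_0,\varepsilon))\le e^{-ct}$ infinitely often. Take $\rho(Z,g)=\sqrt c\min(\|g-g_0\|,1)$. Then $L\ge e^{-ct/2}$ everywhere. The ball therefore has posterior mass at most $e^{-ct/2}$ infinitely often, contradicting (ii).

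Suppose that (b) fails for some $C$, and put $\mu_n=\Pi_n/z_n(C)$. Let $x_1=g_0,x_2,\dots$ be dense in $\mathcal H$, and define
$$A_m=\{g:\|g-x_i\|>\varepsilon\text{ for all }i\le m\}.$$
There are $\varepsilon,\eta>0$ with $\sup_n\mu_n(A_m)>\eta$ for all $m$. Otherwise, intersecting suitable complements over $\varepsilon=1,1/2,\dots$ would give closed, totally bounded sets as required in (b). For fixed $n$ we have $\mu_n(A_m)\to0$ as $m\to\infty$. So we can choose $n_m\uparrow\infty$ with $\mu_{n_m}(A_m)>\eta$.

Define
$$s(g)=\min\Big\{\frac\varepsilon2,\ \inf_m\Big[\operatorname{dist}(g,A_m)+\frac1{n_m}\Big]\Big\},\qquad r(g)=\min\{\|g-g_0\|,s(g)\}.$$
Both functions are 1-Lipschitz. Every $g$ lies within $\varepsilon/2$ of some $x_i$, so $\operatorname{dist}(g,A_m)\ge\varepsilon/2$ for $m\ge i$. Hence $s>0$ everywhere, and $r$ vanishes only at $g_0$.

Let $W$ be uniform, let $Z=\pm1$ be an independent fair sign, and set
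$$\rho(Z,g)=\Lambda\{r(g)+s(g)Z\}$$
for a constant $\Lambda$. This model is of the type in (ii).

On $B(g_0,\varepsilon/2)$ we have $s=\varepsilon/2$ and $r=\|g-g_0\|$. With $\zeta_j=N_j^{-1/2}\sum_{W_i\in I_j}Z_i$,
$$\bar G=\Lambda^2\Big\{r^2+\varepsilon rP_nZ+\frac{\varepsilon^2}{4n}\sum_j\zeta_j^2\Big\}$$
on that ball. Given the $W_i$, the sum $\sum\zeta_j^2$ has mean $K'$ and variance at most $2K'$, where $K'$ is the number of occupied cells. Also $K'/K\to^p1$. By sign symmetry, the event $\{P_nZ\ge0,\ \sum\zeta_j^2\ge K/2\}$ has probability at least $1/2-o(1)$. If $\Lambda$ is large enough, then on this event
$$\int_{B(g_0,\varepsilon/2)}L\,d\Pi_n\le z_n(C).$$

On $A_m$ we have $|\rho|\le2\Lambda/n_m$. So, for $n=n_m$ large, $\int_{A_m}L\,d\Pi_n\ge\eta z_n(C)/2$. With probability at least $1/2-o(1)$, the ball then has posterior mass at most $1/(1+\eta/2)$. This contradicts (ii). ∎

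## Appendix B: Proofs for Section 3

**Proof of Corollary 3.1.** Under the prior, $a_n\|g\|_{\mathcal E}$ has the Gamma$(q_n,1)$ law. Hence $\Pi_n(\|g\|_{\mathcal E}>M)\le2^{q_n}e^{-Ma_n/2}$. By the triangle inequality,
$$\Pi_n(\|g-g_n^*\|_{\mathcal E}\le1/t)\ge e^{-a_n\|g_n^*\|_{\mathcal E}}\,e^{-a_n/t}\,\frac{(a_n/t)^{q_n}}{q_n!}\ge e^{-O(a_n)}.$$
Thus $-\log z_n(C)=O(a_n)$, and Remark 2.1(3) applies. ∎

**Proof of Corollary 3.2.** We use two known facts.

First, Fernique's theorem, applied to the gauge of a compact symmetric convex set $F_0$ of positive Gaussian measure, gives $P(\mathbb G\notin xF_0)\le c_1e^{-c_2x^2}$ for $x\geq1$ (Bogachev, 1998, Section 2.8).

Second, let $w$ be in the support of $\mathbb G$, and put $\varphi_w(x)=\varphi(x)+\frac12\inf\{\|h\|_{\mathbb H}^2:\|h-w\|\le x\}$. Then
$$\varphi_w(x)\le-\log P(\|\mathbb G-w\|<x)\le\varphi_w(x/2)$$
(van der Vaart and van Zanten, 2008, Lemma 5.3).

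Every compact set lies in a slab defined by a linear functional with positive Gaussian variance. Its complement therefore has prior mass at least $e^{-O(s_n)}$. Together with the first fact and Remark 2.1(3), this shows that (iii) is equivalent to $-\log z_n(C)=O(s_n)$ for all $C$.

Splitting the integral at a ball, this holds if and only if $\tau_n=O(s_n)$ and, for some $M$,
$$-\log\Pi_n\big(B(g_0,M\sqrt{s_n/t})\big)=O(s_n).$$
Both this condition and the condition $g_0\in\mathbb H$ force $g_0$ into the support. Apply the second fact with $w=\sqrt{s_n}\,g_0$. The last display holds for some $M$ if and only if, for some $M$,
$$\varphi(Ms_n/\sqrt t)=O(s_n),\qquad \inf\{\|h\|_{\mathbb H}:\|h-g_0\|\le M\sqrt{s_n/t}\}=O(1).$$
Closed balls of $\mathbb H$ are closed in $\mathcal H$, so the second condition means $g_0\in\mathbb H$. ∎

**Proof of Corollary 3.3.** Condition (a) holds. If $\Pi(\{g_0\})>0$ and $\tau_n=O(1)$, then $\inf_nz_n(C)>0$, and (b) follows from tightness. Otherwise $\inf_nz_n(C)=0$, and (b) says that $\Pi(F^c)=0$ for some compact $F$. ∎

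**Proof of Corollary 3.4.** Let $\mathcal S\subset\bigcup F_m$, with $F_m$ compact and increasing. Choose $\delta_n\to0$ so slowly that $a_n=t\delta_n^2\ge\max(1,\tau)$ and that, for each $m$ and all large $n$, $F_m$ contains a $\delta_n$-net of at most $e^{a_n}$ points.

Draw $m\ge1$ with probability proportional to $e^{-ma_n}$, and then draw $g$ uniformly from a smallest such net of $F_m$. We have $\Pi_n(F_M^c)\le e^{-Ma_n}$. For $g_0\in F_m$ and large $n$, we also have $z_n(C)\ge\frac12e^{-(m+2C)a_n}$. Remark 2.1(3) applies.

Conversely, let (iii) hold on $\mathcal S$. We may assume that $\mathcal S$ is not totally bounded, so it contains points $x_1,x_2,\dots$ more than $3\varepsilon$ apart. By (a) and a diagonal argument, there is a sequence $1\le a_n=o(t)$ such that, for each $i$, $\Pi_n(B(x_i,\varepsilon))\ge e^{-a_n}$ eventually.

A compact set misses one of these balls. So for each $g_0\in\mathcal S$, (b) gives $z_n(1)\ge e^{-a_n}$ eventually. With $\delta_n^2=2a_n/t\to0$, it follows that $\Pi_n(B(g_0,\delta_n))\ge e^{-a_n}/2$ eventually. For each $N$, the points satisfying this for all $n\ge N$ form a totally bounded set, because at most $2e^{a_n}$ of these balls can be disjoint. ∎

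## Appendix C: Proofs for Section 4

### C.1. Proof of Theorem 4.1

Suppose that $\tau_n=O(s_n)$. Write $b_i=\sqrt{\lambda_i}\theta_i$ and $\kappa(x)=(\sqrt{\lambda_i}\phi_i(x))_{i\le q_n}$. Then $E|\kappa(X)|^2$ is bounded uniformly in $n$, where $|\cdot|$ is the $\ell^2$ norm.

The vector $(S_j/\sqrt n)_j$ has the form $y-A\theta$, where $A$ is almost surely bounded. The posterior of $\theta$ is thus Gaussian. Its mean $\hat\theta$ minimizes $t|y-A\theta|^2+s_n|\theta|^2$, and its covariance $\Sigma=(s_nI+tA^*A)^{-1}$ satisfies
$$\Sigma\preceq I,\qquad A\Sigma A^*\preceq I/t .$$

Let $g^*$ be the truncation of $g_0\in\mathbb H$ at $q_n$. Then $\|g^*-g_0\|^2=O(s_n/t)$. By (2.1) and (2.2), $t\bar G(g^*)=O_p(s_n)$. Comparing $\hat\theta$ with the coefficients of $g^*$ gives
$$|\hat\theta|=O_p(1),\qquad |y-A\hat\theta|^2=O_p(s_n/t)=o_p(1).$$

Choose positive $\omega_i\to\infty$ with $\sum\omega_i\lambda_i<\infty$. The posterior mean of $\sum\omega_ib_i^2$ is at most $(|\hat\theta|^2+1)\sum\omega_i\lambda_i=O_p(1)$. The sets $F_M=\{\sum\omega_ib_i^2\le M\}$ are compact. By Markov's inequality, it suffices to treat $F_M\cap\{\operatorname{dist}(g,\Theta_I)\ge\varepsilon\}$.

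For continuous $\psi$ with $|\psi|\le1$, take $\psi_n$ as in Appendix A, and put
$$m_\psi(g)=E[(Y-g(X))\psi(W)],\qquad \hat m(g)=P_n[(Y-g(X))\psi_n(W)].$$
We have $\hat m=\langle v,y-A\theta\rangle$ for some $|v|\le1$. Its posterior second moment is therefore at most $|y-A\hat\theta|^2+1/t=o_p(1)$.

Also, $\hat m-m_\psi=\alpha_n-\langle\theta,\beta_n\rangle$, where
$$\alpha_n=P_n[Y\psi_n]-E[Y\psi],\qquad\beta_n=P_n[\kappa\psi_n]-E[\kappa\psi].$$
By Chebyshev's inequality, $\alpha_n$ and $|\beta_n|$ are $o_p(1)$. So the posterior second moment of $m_\psi$ is $o_p(1)$. Finitely many open sets of the form $\{|m_\psi|>c\}$, $c>0$, cover the compact set above. This proves consistency.

Conversely, suppose that $\tau_n/s_n\to\infty$ along a subsequence. Our assumptions force $q_n\to\infty$. For a finite combination $h$ of the $\phi_i$, the Cameron–Martin formula and symmetry give, for large $n$,
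$$\Pi_n(B(h,r))\ge e^{-s_n\|h\|_{\mathbb H}^2/2}\,\Pi_n(B(0,r))\ge e^{-O(s_n)}.$$
Theorem 4.2 then applies with $\mathcal E=\mathbb H$. ∎

### C.2. A family of models

Normalize so that $\|\cdot\|\le\|\cdot\|_{\mathcal E}$, and fix
$$\gamma=1/2000,\qquad\varepsilon=\gamma/32,\qquad c_0=1/57600 .$$
Put $f_0=\psi_0=1$ and $\psi_i(w)=\sqrt2\cos(2\pi iw_1)$ for $i\ge1$. Let $f_1,f_2,\dots$ be bounded functions of $x$ with integral zero and $\sum i\|f_i\|_\infty\le1/4$.

Let $W$ be uniform, and give $X$ the conditional density $\sum_{i\ge0}f_i(x)\psi_i(W)$. This density lies in $[1/2,3/2]$ and is Lipschitz in $W$. Let $u$ be bounded and orthogonal to all the $f_i$, and set
$$Y=(g_0+u)(X)+\xi,$$
with $\xi$ independent and uniform on $[-\gamma,\gamma]$. This is an NPIV model for $g_0$, in which
$$G(g)=\sum_{i\ge0}\langle g-g_0,f_i\rangle^2,\qquad \sigma^2(g)\le\tfrac32\|g-g_0-u\|^2+\gamma^2. \tag{C.1}$$

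A *stage* is such a model with $g_0\in\mathcal E$, finitely many linearly independent $f_0,\dots,f_{D-1}$, and $\sum i\|f_i\|_\infty<1/4$. For a stage, put $\Phi g=(\langle g,f_i\rangle)_{i<D}$.

Call a cell *left* if it lies in $\{w_1\le1/2\}$, and *right* otherwise. Factor $L=L'L''$ over the left and right cells. Let $\mathcal W_n$ be the event that all but $K/100$ cells have $N_j\ge n/(2K)$. Since $n/K\to\infty$, $P(\mathcal W_n)\to1$. Write $W^n=(W_1,\dots,W_n)$.

**Lemma C.1.** *Consider a stage and $a>0$, and put $h=g_0+u-g$. The following hold on $\mathcal W_n$ for all $n$ beyond a threshold that depends only on $D$ and $a$.*

(i) *If $\|h\|\le1$ and $|\Phi h|\ge a$, then $E(L''(g)\mid W^n)\le e^{-\min(ct,K)/32}$, where $c=c(D,a)>0$.*

(ii) *If $h=\beta u+e$ with $|\beta|\ge1/2$, $\|u\|\ge0.9$, $\|u\|_\infty\le2$ and $\|e\|\le\gamma/2$, then $E(L''(g)\mid W^n)\le e^{-c_0\tau}$.*

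*Proof.* Given $W^n$, the $S_j$ are independent. Suppose that $P(|S_j|\ge b\mid W^n)\ge1/2$ for at least $K/8$ right cells. Since $(1+e^{-x})/2\le e^{-\min(x,1)/4}$ for $x\ge0$, we then have
$$E(L''\mid W^n)\le\exp\{-\min(b^2\tau/2,K)/32\}. \tag{C.2}$$

(i) The conditional mean of the residual is the trigonometric polynomial $\sum_{i<D}\langle h,f_i\rangle\psi_i$. A nonzero such polynomial has finitely many zeros in $w_1$, and the unit sphere of $\mathbb R^D$ is compact. So there is $c_D'>0$ such that, for large $k_n$, its modulus is at least $c_D'a$ throughout at least $K/4$ right cells.

In those cells with $N_j\ge n/(2K)$, the variable $S_j$ has conditional mean of modulus at least $c_D'a\sqrt{n/(2K)}$, and conditional variance at most 2. By Chebyshev's inequality, (C.2) applies with $b=c_D'a\sqrt{n/(8K)}$.

(ii) Take $b=1/30$ and a right cell with $N_j\ge n/(2K)$. Each $\beta u(X_i)$ has conditional variance at least $\beta^2\|u\|^2/2\ge0.09$, and $u$ is bounded. By the Berry–Esseen theorem, the contribution of $\beta u$ to $S_j$ lies in any given interval of length $4b$ with probability at most $0.18+o(1)$, uniformly in $\beta$.

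The rest of $S_j$ has variance at most $2\gamma^2$. It is therefore within $b$ of its mean with probability at least $3/4$. Thus $P(|S_j|\ge b\mid W^n)\ge1/2$, and (C.2) applies. ∎

The next lemma handles arbitrary priors. It moves the truth so that its moments equal those of a typical draw from a chosen set $F$.

**Lemma C.2.** *Consider a stage, a linear map $R:\mathbb R^D\to\mathcal E$ with $\Phi R=I$, and Borel sets $A,F$ with $\Pi_n(F)>0$. For $x\in F$, put $g_x=g_0+R\Phi(x-g_0)$, and let $E_x$ refer to the stage with $g_0$ replaced by $g_x$. Suppose that:*

- *for some $v\ge2\gamma$, $\|x'-g_x-u\|\le v$ for all $x,x'\in F$;*
- *for some measurable $\ell$, $E_x(L''(g)\mid W^n)\le\ell(g)$ on $\mathcal W_n$, for all $x\in F$ and $g\in A$.*

*Then some $x\in F$ satisfies*
$$E_x\Pi_n(A\mid\mathcal D_n)\le\frac18+o(1)+\frac{c_De^{8v^2\tau}}{\Pi_n(F)}\int_A\ell\,d\Pi_n .$$
*The constant $c_D$ depends only on $D$. The $o(1)$ term depends only on $D$ and a bound on the norm of $R$.*

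*Proof.* Partition $\mathbb R^D$ into cubes $Q$ of side $t^{-1/2}$. Put $F_Q=\{x\in F:\Phi(x-g_0)\in Q\}$ and $\pi_Q=\Pi_n(F_Q)$. For each $Q$ with $\pi_Q>0$, pick $x_Q\in F_Q$ and put $y_Q=\Phi(x_Q-g_0)$. The resulting models can share the same $(X_i,W_i,\xi_i)$. Let $L_Q$ be their likelihoods.

In model $Q$, (2.2) and (C.1) give $E\,t\bar G\le D+2v^2\tau$ on $F_Q$. By the inequalities of Jensen and Markov, with probability at least $7/8$,
$$\int L_Q\,d\Pi_n\ge\pi_Qe^{-4D-8v^2\tau}. \tag{C.3}$$

We can write $L_Q'(g)=\exp\{-t|b(g)+By_Q|^2/2\}$, where $b(g)$ does not depend on $Q$ and
$$By=\Big((nN_j)^{-1/2}\sum_{W_i\in I_j}(Ry)(X_i)\Big)_{j\text{ left}}.$$
Let $\psi_{l,n}$ equal $\psi_l$ at the cell center on left cells, and zero on right cells. The $\psi_l$ are orthogonal on $\{w_1\le1/2\}$, with squared norm $1/2$. By Chebyshev's inequality, the matrix of the map $y\mapsto(P_n[(Ry)(X)\psi_{l,n}(W)])_{l<D}$ tends to $I/2$ in probability, with the stated uniformity.

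Apply Cauchy–Schwarz as in (2.1), with the test function $\sum y_l\psi_{l,n}$. It follows that the event
$$\mathcal G_n=\{|By|\ge|y|/(6\sqrt D)\text{ for all }y\}$$
has probability tending to one. On $\mathcal G_n$, a least squares decomposition gives $|b(g)+By|\ge|y-y^*|/(6\sqrt D)$ for some $y^*=y^*(g)$. The $y_Q$ lie in distinct cubes, so $\sum_QL_Q'(g)\le c_D''$ for every $g$, with $c_D''$ depending only on $D$.

Given $W^n$, the left and right observations are independent. Hence, for $g\in A$,
$$E\Big[1_{\mathcal G_n\cap\mathcal W_n}\sum_QL_Q(g)\Big]\le c_D''\,\ell(g).$$
On $\mathcal G_n\cap\mathcal W_n$ intersected with the event (C.3), bound the posterior mass of $A$ in model $Q$ using (C.3). Elsewhere, bound it by one. Average the expectations with weights $\pi_Q/\Pi_n(F)$. The factors $\pi_Q$ cancel, and the average obeys the stated bound. Some $Q$ does no worse than the average. ∎

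### C.3. Two perturbations

For a model in the family, define
$$J_n=E\,\Pi_n\big(\operatorname{dist}(g,g_0+\mathbb Ru)\le\varepsilon\mid\mathcal D_n\big).$$
A *small extension* of a stage appends one function $f_{D-1}$, and changes $g_0$ and $u$. The appended function is arbitrarily small in supremum norm. The changes to $g_0$ and $u$ are arbitrarily small in $\mathcal E$ and in supremum norm, respectively.

**Lemma C.3.** *Under the hypothesis of Theorem 4.2, every stage with $0.95\le\|u\|\le1.05$ and $\|u\|_\infty\le1.5$ has small extensions with $J_n<1/2$ at some arbitrarily large $n$.*

*Proof.* Let the given functions be $f_0,\dots,f_{D-2}$, and fix a small $\delta\le\varepsilon$. Choose a bounded unit vector $\omega$ orthogonal to them and to $u$. Put
$$x_0=g_0+u+\gamma\omega,\qquad p=u/\|u\|^2-\omega/\gamma .$$
Then $\langle p,u\rangle=1$, $\langle p,x_0-g_0\rangle=0$ and $\|p\|\le2/\gamma$.

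Project $\cos(2\pi Nx_1)$ onto the orthogonal complement of $u,\omega,f_0,\dots,f_{D-2}$, and normalize it to a unit vector $r_N$. Then $r_N\to0$ weakly, and $\|r_N\|_\infty\le2$ for large $N$. Define
$$u'=u+\delta r_N,\qquad f_{D-1}=a(p-r_N/\delta),$$
where $a>0$ is small and independent of $N$. The function $u'$ is orthogonal to $f_0,\dots,f_{D-1}$, so these choices define a stage.

As $\mathcal E$ is dense, the map associated with $(f_0,\dots,f_{D-2},ap)$ has a right inverse $R_0$ with values in $\mathcal E$. We have $\Phi R_0\to I$ as $N\to\infty$. So $R=R_0(\Phi R_0)^{-1}$ is bounded uniformly in large $N$. Put
$$F=\{x\in B(x_0,\kappa):|\langle r_N,x-g_0\rangle|\le\kappa\delta\}.$$
On $F$, $|\Phi(x-g_0)|=O(\kappa)$, uniformly in $N$. Fix $\kappa\le\varepsilon$, independent of $N$, so small that for all $x\in F$,
$$\|g_x-g_0\|_{\mathcal E}\le\delta,\qquad|\langle f_{D-1},g_x-g_0\rangle|\le a/8 .$$
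Then $\|x'-g_x-u'\|\le\gamma+\kappa+2\delta\le2\gamma$ for $x,x'\in F$. We may take $v=2\gamma$, for which $8v^2\le c_0/2$.

Let $A=\{g:\operatorname{dist}(g,g_0+\mathbb Ru')\le2\varepsilon\}$. It contains the set defining $J_n$ for each $g_x$. Write $g\in A$ as $g_0+cu'+e$ with $\|e\|\le2\varepsilon$. Then $h=g_x+u'-g$ is within $3\varepsilon$ of $(1-c)u'$.

If $|1-c|\ge1/2$, Lemma C.1(ii) applies. If $|1-c|<1/2$ and $|\langle r_N,g-g_0\rangle|\le\delta/8$, then $\|h\|\le1$ and
$$\langle f_{D-1},g-g_0\rangle\ge a\Big(\frac12-\frac{4\varepsilon}\gamma-\frac18\Big)=\frac a4 .$$
So $|\Phi h|\ge a/8$, and Lemma C.1(i) applies. For large $n$, uniformly in large $N$, we may therefore take
$$\ell(g)=e^{-c_0\tau}+1\{|\langle r_N,g-g_0\rangle|>\delta/8\}.$$

Hold $n$ fixed and let $N\to\infty$. By weak convergence of $r_N$ and dominated convergence, the bound in Lemma C.2 tends to
$$\frac18+o(1)+\frac{c_De^{-c_0\tau/2}}{\Pi_n(B(x_0,\kappa))}.$$
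This is below $1/2$ for all large $n$ in the subsequence. Choose such an $n$, then a large $N$, and then $x$ as in Lemma C.2. ∎

**Lemma C.4.** *Suppose that $\Pi_n=\Pi$ has full support, $\tau_n=O(1)$, and $\mathcal E$ is not trace-dominated. Then every stage with $u=0$ has small extensions with $u=0$ and $J_n<1/2$ at some arbitrarily large $n$.*

*Proof.* Let the given functions be $f_0,\dots,f_{D-2}$. Let $R_0$ be a right inverse of their map, with values in $\mathcal E$ and columns $R_0e_i$. Choose a bounded unit vector $\omega$ orthogonal to the given functions, and put $x_0=g_0+\omega$. The operator
$$\Gamma=\int_{\|g-g_0\|\le2}(g-g_0)\otimes(g-g_0)\,\Pi(dg)+\sum_iR_0e_i\otimes R_0e_i$$
is trace class. Let $\mathcal E_0$ consist of the elements of $\mathcal E$ orthogonal to $\omega,f_0,\dots,f_{D-2}$.

Fix a small $\delta\le\varepsilon/2$. We claim that, for every $\eta\in(0,1)$, there are $\zeta\in\mathcal E_0$ and a bounded $f$ of integral zero such that
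$$\|\zeta\|_{\mathcal E}\le\delta,\qquad\langle f,\zeta\rangle=1,\qquad\langle\Gamma f,f\rangle\le\eta .$$
Otherwise, by scaling and density, (4.1) would hold for $h\in\mathcal E_0$ with a multiple of $P\Gamma P$, where $P$ subtracts the integral. The subspace $\mathcal E_0$ is closed and has finite codimension. Enlarging the multiple and adding a finite rank operator would then give (4.1) on all of $\mathcal E$. This proves the claim.

Append $f_{D-1}=a(\omega+f)$, with $a>0$ small. A right inverse of the enlarged $\Phi$ is
$$R(y,y')=R_0y+\big(y'/a-\langle\omega+f,R_0y\rangle\big)\zeta .$$
Put $F=\{x\in B(x_0,\kappa):|\langle f,x-g_0\rangle|\le1/4\}$, with $\kappa\le1/8$. For $x\in F$, the vector $(y,y')=\Phi(x-g_0)$ has $|y|=O(\kappa)$ and $y'/a\in[5/8,11/8]$. Moreover $|\langle f,R_0y\rangle|\le|y|$. We can therefore fix $\kappa$, independently of $\eta$, $f$ and $a$, so that $\|g_x-g_0\|_{\mathcal E}\le2\delta$ on $F$. Lemma C.2 then applies with $v=2$.

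Let $A$ be the closed ball of radius $2\varepsilon$ around $g_0$. If $g\in A$ and $|\langle f,g-g_0\rangle|\le1/4$, then $\langle f_{D-1},g-g_0\rangle\le3a/8$. Hence $|\Phi(g_x-g)|\ge a/4$, and Lemma C.1(i) lets us take $\ell(g)=o(1)$ uniformly over these $g$.

By Chebyshev's inequality, the rest of $A$ has prior mass at most $16\eta$, and $\Pi(F)\ge\Pi(B(x_0,\kappa))-16\eta$. The bound in Lemma C.2 is thus at most
$$\frac18+o(1)+c_De^{32\sup_n\tau_n}\,\frac{16\eta+o(1)}{\Pi(B(x_0,\kappa))-16\eta}.$$
Choose $\eta$ small, then $f$, $\zeta$ and $a$, and finally $n$ large. ∎

### C.4. Proof of Theorem 4.2

For fixed $n$, $J_n$ is upper semicontinuous in $g_0\in L^2$, $u\in L^\infty$ and $(f_i)\in\ell^1(L^\infty)$. This holds at every $u\neq0$, and also within the family $u=0$. Indeed, along a convergent sequence of parameters, the densities of the $(X_i,W_i,\xi_i)$ converge uniformly. Along a subsequence, $L(g)$ converges for every $g$ and almost every sample. The distance to $g_0+\mathbb Ru$ also converges. Dominated convergence and Fatou's lemma give the claim.

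Start with $D=1$, any $g_0\in\mathcal E$, and $u=\sqrt2\cos(2\pi x_1)$. Let $e_1,e_2,\dots$ be bounded functions of integral zero that span a dense subspace of $\{f_0\}^\perp$, with each function listed infinitely often. In round $m$, do two things.

1. Append a small multiple of $e_m-\langle e_m,u\rangle u/\|u\|^2$, unless it is already in the span of the $f_i$.
2. Apply Lemma C.3 to obtain $J_{n_m}<1/2$ at some $n_m>n_{m-1}$.

Make the successive changes summable. Make them also so small that the bounds on $u$ and $\sum i\|f_i\|_\infty$ are preserved, and that every earlier inequality $J_{n_l}<1/2$ persists in the limit. Upper semicontinuity allows this.

The limit is a model of the family, with $g_0\in\mathcal E$. Any function orthogonal to all the $f_i$ is orthogonal to $e-\langle e,u\rangle u/\|u\|^2$ for every listed $e$, where $u$ is now the limit. It is therefore a multiple of $u$. By (C.1), $\Theta_I=g_0+\mathbb Ru$. Consistency would give $J_n\to1$, but $J_{n_m}<1/2$ for all $m$. ∎

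### C.5. Proof of Theorem 4.3

*Sufficiency.* Let $(\lambda_i,\phi_i)$ be the eigensystem of $\Gamma$ in (4.1). All $\lambda_i$ are positive, because $\mathcal E$ is dense. Taking $f=\sum_{i\le N}\lambda_i^{-1}\langle h,\phi_i\rangle\phi_i$ in (4.1) and letting $N\to\infty$ shows that $\mathcal E\subset\mathbb H$. Apply Theorem 4.1 with $s_n=1$ and $q_n=\infty$.

*Necessity.* Let $\Pi$ be NPIV-consistent on $\mathcal E$. Run only step 1 of Section C.4, with $u=0$ and with $e_m$ itself appended. This gives a point-identified model for any $g_0\in\mathcal E$. So the support of $\Pi$ contains $\mathcal E$, and hence all of $L^2$. Theorem 4.2 now forces $\tau_n=O(1)$.

If $\mathcal E$ were not trace-dominated, we could run both steps with $u=0$, using Lemma C.4 in step 2. This would give a point-identified model in which the posterior is inconsistent.

*Sobolev and Hölder spaces.* For $\nu>d_x/2$, the embedding $\iota:H^\nu\to L^2$ is Hilbert–Schmidt, so (4.1) holds with $\Gamma=\iota\iota^*$. The same conclusion follows for $C^\nu$, which embeds in $H^{\nu'}$ for $d_x/2<\nu'<\nu$.

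Now let $\nu\le d_x/2$. Take a smooth $\chi$, compactly supported in the open unit cube, with integral zero and unit $L^2$ norm. The functions $\chi_j=m^{d_x/2}\chi(m\,\cdot-j)$, for $j\in\{0,\dots,m-1\}^{d_x}$, are orthonormal. For any signs, put $f=\sum\pm\chi_j$ and $h=m^{-d_x}f$. Then $\langle f,h\rangle=1$, while the $H^\nu$ and $C^\nu$ norms of $h$ are $O(m^{\nu-d_x/2})=O(1)$.

If (4.1) held, averaging over the signs would show that $\sum_j\langle\Gamma\chi_j,\chi_j\rangle$ is bounded away from zero. But the projections onto the span of the $\chi_j$ tend to zero strongly as $m\to\infty$, since $\chi$ has integral zero. As $\Gamma$ is trace class, the sum tends to zero. This is a contradiction. ∎
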